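\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{{\mathbf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\top}{\mathsf{T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal Robust Estimation for Anisotropic Gaussians:\\ A Short Proof via the Interquartile Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an adversary rewrites an $\eps$ fraction of $N$ independent Gaussian vectors with unknown mean $\mu$ and unknown covariance $\Sigma$. Minasyan and Zhivotovskiy proved that $\mu$ can be estimated at the optimal dimension-free rate, which is linear in $\eps$. We give a short proof of their theorem. Our estimator averages the middle half of the projected data in every direction and has no tuning parameters. For all $N$, all $\eps \le 1/8$ and all $\delta \in (0,1)$, it satisfies, with probability at least $1-\delta$,
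\[
\|\widehat\mu - \mu\| \le 5\sqrt{\frac{\tr(\Sigma)}{N}} + 4\sqrt{\frac{\|\Sigma\|\log(1/\delta)}{N}} + 24\,\eps\sqrt{\|\Sigma\|}.
\]
The proof uses only Gaussian concentration and one Gaussian interpolation. Applied to absolute values of the projections, it also gives their bound for covariance estimation, with fewer inputs.
\end{abstract}

\section{Robust estimation of a Gaussian mean}
\label{sec:mean}

The problem of locating a Gaussian distribution from corrupted data goes back to Huber \cite{Hub64}. We study it in the strong contamination model. The vectors $X_1, \ldots, X_N \in \R^d$ form an \emph{$\eps$-contaminated sample} from $\mathcal N(\mu, \Sigma)$ if there are independent $Y_1, \ldots, Y_N$ with this distribution such that $X_i \ne Y_i$ for at most $\eps N$ indices. The positions and values of the outliers may depend on the whole clean sample. We assume $\Sigma \ne 0$ and write $\mathbf r(\Sigma) = \tr(\Sigma)/\|\Sigma\| \ge 1$ for the effective rank.

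Minasyan and Zhivotovskiy \cite[Theorem 1]{MZ25} determined the best possible accuracy in this model. We prove their theorem in the following form.

\begin{theorem}[Mean estimation]
\label{thm:mean}
Let $N \ge 1$, $\eps \in [0, 1/8]$ and $\delta \in (0,1)$, and set
\begin{equation}
\label{eq:rate}
\Delta = 5\sqrt{\frac{\mathbf r(\Sigma)}{N}} + 4\sqrt{\frac{\log(1/\delta)}{N}} + 24\,\eps.
\end{equation}
Given an $\eps$-contaminated sample from $\mathcal N(\mu, \Sigma)$, the estimator $\widehat\mu$ in \eqref{eq:meanest}, which depends only on the data, satisfies, with probability at least $1-\delta$,
\[
\|\widehat\mu - \mu\| \le \sqrt{\|\Sigma\|}\,\Delta.
\]
For $\delta < 1/12$, this is optimal up to an absolute constant factor, even if $\Sigma$ is known.
\end{theorem}

The difficulty is to have the effective rank and the linear term in $\eps$ in the same bound. Tukey's median gives the linear term, but its guarantee involves $d$ \cite{CGR18}. Trimmed means give the effective rank \cite{LM21, OR23}, but they are analyzed with a trimming fraction of order $\eps + \log(1/\delta)/N$. For Gaussian data, this leads to the term $\eps\sqrt{\log(1/\eps)}$.

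The proof in \cite{MZ25} meets both requirements by smoothing directional medians over a Gaussian perturbation of the direction. It develops concentration inequalities for sample quantiles and combines them with the PAC-Bayesian lemma. The amount of smoothing depends on $\mathbf r(\Sigma)$, and estimating this number takes a further argument and a lower bound on $N$.

Our observation is that these steps become unnecessary if one trims \emph{a quarter} of the data on each side, whatever $\eps$ and $\delta$ are. By symmetry, such heavy trimming creates no bias. The cuts lie within a constant number of standard deviations of the mean, so the outliers cost $O(\eps)$. Finally, the average of the remaining half is $\sqrt{2/N}$-Lipschitz, whereas the Lipschitz constant of the median is $1$. This last property is enough to control all directions at once.

\begin{framed}
Let $k = \lfloor N/4 \rfloor$ and $n = N - 2k \ge N/2$. The \emph{interquartile mean} of a vector $x \in \R^N$ with ordered coordinates $x_{(1)} \le \ldots \le x_{(N)}$ is
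\[
T(x) = \frac1n \sum_{i = k+1}^{N-k} x_{(i)}.
\]
Let $X$ be the $N \times d$ matrix with rows $X_1, \ldots, X_N$, so that $Xv$ lists the projections of the data on $v$. We take
\begin{equation}
\label{eq:meanest}
\widehat\mu \in \argmin_{\nu \in \R^d}\ \sup_{v \in S^{d-1}} \bigl|T(Xv) - \langle \nu, v\rangle\bigr|.
\end{equation}
\end{framed}

\begin{remark}
The objectives in \eqref{eq:meanest} and in \eqref{eq:covest} below are coercive and jointly continuous in the parameter and the data. Hence minimizers exist and can be selected measurably. Our bounds hold for every minimizer.
\end{remark}

\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and we put $\sigma = \sqrt{\|\Sigma\|}$. For $x \in \R^N$, the vector of absolute values of its coordinates is $|x|$. Throughout, $G \in \R^{N \times d}$, $g \in \R^N$, $h \in \R^d$ and $\xi \in \R$ are independent and have independent standard Gaussian entries. A function $F$ is \emph{positively homogeneous} if $F(tx) = tF(x)$ for all $t \ge 0$. References to statements in \cite{MZ25} follow the arXiv version of January 2023.

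\paragraph{Related literature.} The estimator \eqref{eq:meanest} is that of Oliveira and Resende \cite{OR23}, who build on Lugosi and Mendelson \cite{LM21}; we change the trimming level and the analysis. Bounding contaminated order statistics by shifted clean ones is a standard step, also used in \cite{MZ25}. Novikov, Steurer and Tiegel \cite{NST23} exploit symmetry of the noise through the Huber loss. Hammami \cite{Ham26} recently found the minimax expected squared error for all $\eps < 1/2$ when $\Sigma$ is known. He splits the spectrum of $\Sigma$ into dyadic blocks and uses medians over a net in each block. That argument is elementary, but its estimator is built from the eigenspaces of $\Sigma$, which are not available in Theorem \ref{thm:mean}.

Our comparison inequality, Lemma \ref{lem:comparison}, is a form of Gordon's min--max inequality \cite{Gor85} and is not new. We prove it directly, using Gaussian interpolation as in Kahane \cite{Kah86} and the soft maximum as in Chatterjee \cite{Cha05}. For norms and sublinear functions, bounds like Proposition \ref{prop:uniform} are familiar from Dvoretzky's theorem; see \cite{Sch06} and \cite[Chapter 11]{Ver18}. Uniform approximation of the whole empirical distribution of the projections is studied in \cite{BM23, Boe24}. What we add is the use of Gordon's comparison with a fixed trimming level to obtain the results of \cite{MZ25}.

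\section{Robust estimation of the covariance}
\label{sec:cov}

Now let $\mu = 0$. Without contamination, the operator norm error of the sample covariance is at most of order $\|\Sigma\|\sqrt{(\mathbf r(\Sigma) + \log(1/\delta))/N}$ when $N \ge \mathbf r(\Sigma) + \log(1/\delta)$ \cite{KL17}. Theorem 2 of \cite{MZ25} shows that contamination adds only a term of order $\eps\|\Sigma\|$. The estimator there receives four inputs: constant-factor approximations of $\mathbf r(\Sigma)$ and $\|\Sigma\|$, an accurate estimate of a weighted trace of $\Sigma$, and a matrix that dominates $\Sigma/10$ and has comparable trace. We need at most one of them.

\begin{theorem}[Covariance estimation]
\label{thm:cov}
Let $N, \eps, \delta, \Delta$ be as in Theorem \ref{thm:mean}. Given an $\eps$-contaminated sample from $\mathcal N(0, \Sigma)$, the estimators $\widehat\Sigma_M$ in \eqref{eq:covest} satisfy, with probability at least $1-\delta$, for all $M \in [\|\Sigma\|, \infty]$,
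\[
\bigl\|\widehat\Sigma_M - \Sigma\bigr\| \le 8\|\Sigma\|\,\Delta\left(1 + \min\left\{\sqrt{M/\|\Sigma\|},\ 1 + 8\Delta\right\}\right).
\]
\end{theorem}

If a number $\omega \in [\|\Sigma\|/10, 10\|\Sigma\|]$ is given, as in \cite{MZ25}, then $M = 10\omega$ yields the error $88\|\Sigma\|\Delta$ for every $N$. This is the bound of \cite[Theorem 2]{MZ25}. The choice $M = \infty$ needs no input. It gives the same rate whenever $N \ge \mathbf r(\Sigma) + \log(1/\delta)$, since then $\Delta \le 12$.

As in \cite{MZ25}, we read off standard deviations from the absolute values of the projections.

\begin{framed}
Let $\kappa = \E\, T(|g|)$, a number that depends only on $N$. Minimizing over positive semi-definite $d \times d$ matrices $\Gamma$, we take
\begin{equation}
\label{eq:covest}
\widehat\Sigma_M \in \argmin_{\Gamma \succeq 0,\ \|\Gamma\| \le M}\ \sup_{v \in S^{d-1}} \Bigl|T(|Xv|) - \kappa\sqrt{v^\top \Gamma v}\Bigr|.
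\end{equation}
\end{framed}

\section{Concentration for Lipschitz functions of projections}
\label{sec:concentration}

We use two textbook facts. The first is Gaussian concentration \cite[Theorems 3.20 and 5.6]{BLM13}: if $f$ is $L$-Lipschitz and $\gamma$ is a standard Gaussian vector, then
\begin{equation}
\label{eq:concentration}
\Var f(\gamma) \le L^2 \quad\text{and}\quad \Pr\left(f(\gamma) > \E f(\gamma) + L\sqrt{2\log(1/\delta)}\right) \le \delta.
\end{equation}
The second is the interpolation formula given by Gaussian integration by parts \cite[Section 7.2]{Ver18}. Let $U, V$ be independent centered Gaussian vectors, let $W_t = \sqrt t\, U + \sqrt{1-t}\, V$, and let $\Theta$ be smooth with bounded first and second derivatives. Then, for $0 < t < 1$,
\begin{equation}
\label{eq:interpolation}
\frac{d}{dt}\E\,\Theta(W_t) = \frac12 \sum_{a,b} \bigl(\E\, U_aU_b - \E\, V_aV_b\bigr)\, \E\,\partial_a\partial_b\Theta(W_t).
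\end{equation}

The next lemma replaces a Gaussian matrix by two Gaussian vectors.

\begin{lemma}[Gordon's comparison for Lipschitz functions]
\label{lem:comparison}
Let $F: \R^N \to \R$ be $1$-Lipschitz. For any $u_1, \ldots, u_J \in \R^d$ and $b_1, \ldots, b_J \in \R$,
\[
\E \max_{j}\, \bigl(F(Gu_j) - b_j\bigr) \le \E \max_{j}\, \bigl(F(\|u_j\| g) + \langle h, u_j\rangle - b_j\bigr).
\]
\end{lemma}

\begin{proof}
Mollification approximates $F$ uniformly by smooth $1$-Lipschitz functions with bounded second derivatives, so we may assume that $F$ is such a function. Let $U$ and $V$ each consist of $J$ blocks in $\R^N \times \R$, namely
\[
U^j = (Gu_j,\ \|u_j\|\xi), \qquad V^j = (\|u_j\| g,\ \langle h, u_j\rangle).
\]
Their covariances differ by
\[
\E\, U^i(U^j)^\top - \E\, V^i(V^j)^\top = D_{ij}\begin{pmatrix} -I_N & 0\\ 0 & 1\end{pmatrix}, \qquad D_{ij} = \|u_i\|\|u_j\| - \langle u_i, u_j\rangle.
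\]
Note that $D_{ij} \ge 0$ and $D_{ii} = 0$. For $\lambda > 0$ and blocks $(x^j, y^j) \in \R^N \times \R$, define
\[
\Theta = \frac1\lambda \log \sum_{j} \exp\bigl(\lambda(F(x^j) + y^j - b_j)\bigr), \qquad p_j = \frac{\partial \Theta}{\partial y^j} \ge 0.
\]
For $i \ne j$, the $(i,j)$ block of the Hessian of $\Theta$ is $-\lambda p_ip_j\, a_ia_j^\top$, where $a_j = (\nabla F(x^j), 1)$. The diagonal blocks do not contribute to \eqref{eq:interpolation}, because $D_{ii} = 0$. Since $\|\nabla F\| \le 1$, we obtain, with all terms evaluated at $W_t$,
\[
\frac{d}{dt}\E\,\Theta(W_t) = -\frac\lambda2 \sum_{i \ne j} D_{ij}\, \E\Bigl[p_ip_j\bigl(1 - \langle \nabla F(x^i), \nabla F(x^j)\rangle\bigr)\Bigr] \le 0.
\]
Thus $\E\,\Theta(U) \le \E\,\Theta(V)$. As $\lambda \to \infty$, the function $\Theta$ converges uniformly to $\max_j (F(x^j) + y^j - b_j)$. This gives the claim with an extra term $\|u_j\|\xi$ inside the maximum on the left. Jensen's inequality in $\xi$ removes that term.
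\end{proof}

\begin{proposition}[Concentration in all directions]
\label{prop:uniform}
Let $Z$ be an $N \times d$ matrix with independent $\mathcal N(0, \Sigma)$ rows, and let $F: \R^N \to \R$ be $L$-Lipschitz and positively homogeneous. With probability at least $1-\delta$, for all $v \in S^{d-1}$,
\[
F(Zv) \le \sqrt{v^\top\Sigma v}\ \E F(g) + L\left(\frac32\sqrt{\tr(\Sigma)} + \sqrt{2\|\Sigma\|\log(1/\delta)}\right).
\]
\end{proposition}

\begin{proof}
We may take $L = 1$ and $Z = G\Sigma^{1/2}$. Put $m = \E F(g)$ and $K = \Sigma^{1/2}S^{d-1}$, so that $\|u\| \le \sigma$ on $K$. We need to bound
\[
f(G) = \sup_{u \in K}\, \bigl(F(Gu) - m\|u\|\bigr).
\]
Apply Lemma \ref{lem:comparison} with $b_j = m\|u_j\|$ to finite sets that increase to a dense subset of $K$. By monotone convergence and homogeneity,
\[
\E f(G) \le \E \sup_{u \in K} \Bigl(\|u\|\bigl(F(g) - m\bigr) + \langle h, u\rangle\Bigr) \le \frac\sigma2\,\E|F(g) - m| + \E\|\Sigma^{1/2}h\| \le \frac32\sqrt{\tr(\Sigma)}.
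\]
Here we used that the positive part of a centered variable has half its mean absolute value, that $\Var F(g) \le 1$, and that $\sigma^2 \le \tr(\Sigma)$. The function $f$ is $\sigma$-Lipschitz in the Frobenius norm, so \eqref{eq:concentration} finishes the proof.
\end{proof}

\section{Auxiliary results on order statistics}
\label{sec:order}

The adversary can do no more than shift the window of ranks that $T$ averages. Let $\ell = \lfloor \eps N\rfloor$ with $\eps \le 1/8$, and note that $\ell \le k$. Define the shifted means
\[
T_{\pm}(x) = \frac1n \sum_{i = k+1}^{N-k} x_{(i \pm \ell)}.
\]

\begin{lemma}[Shifted interquartile means]
\label{lem:shift}
The following hold for $x, y \in \R^N$.
\begin{enumerate}
\item[(a)] The functions $T_\pm$ are positively homogeneous and $\sqrt{2/N}$-Lipschitz.
\item[(b)] If $x$ and $y$ differ in at most $\ell$ coordinates, then $T_-(y) \le T(x) \le T_+(y)$.
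\item[(c)] $|T_\pm(x) - T(x)| \le 12\eps\|x\|/\sqrt N$. In particular, $\E|T_\pm(x) - T(x)| \le 12\eps$ for $x = g$ and for $x = |g|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Homogeneity is clear. By the rearrangement inequality, sorting does not increase Euclidean distances. An average of $n \ge N/2$ coordinates is $n^{-1/2}$-Lipschitz.

(b) At least $i + \ell$ coordinates of $y$ are at most $y_{(i+\ell)}$, and hence so are at least $i$ coordinates of $x$. Thus $x_{(i)} \le y_{(i+\ell)}$. Exchanging $x$ and $y$ gives $y_{(i-\ell)} \le x_{(i)}$. Now average over $k < i \le N-k$.

(c) After cancellation, $n(T_\pm(x) - T(x))$ is a signed sum of at most $2\ell$ terms $x_{(i)}$, each with
\[
\min\{i,\ N + 1 - i\} \ge k + 1 - \ell > N/8.
\]
For such $i$, more than $N/8$ coordinates of $x$ have absolute value at least $|x_{(i)}|$: those of rank at least $i$ if $x_{(i)} \ge 0$, and those of rank at most $i$ otherwise. Therefore $|x_{(i)}| \le \sqrt{8/N}\,\|x\|$. It remains to use $2\ell/n \le 4\eps$, $4\sqrt8 \le 12$ and $\E\|g\| \le \sqrt N$.
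\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

Let $Z$ be the matrix whose rows are the centered clean observations $Y_i - \mu$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:mean}]
The function $T$ is odd, so $\E\, T(g) = 0$, and Lemma \ref{lem:shift}(c) gives $\E\, T_+(g) \le 12\eps$. Also, $T$ commutes with adding a constant to all coordinates. Apply Lemma \ref{lem:shift}(b), and then Proposition \ref{prop:uniform} with $F = T_+$ and $L = \sqrt{2/N}$. With probability at least $1-\delta$, for all $v \in S^{d-1}$,
\begin{equation}
\label{eq:main}
T(Xv) - \langle \mu, v\rangle \le T_+(Zv) \le 12\eps\sigma + \frac{3}{\sqrt2}\sqrt{\frac{\tr(\Sigma)}{N}} + 2\sigma\sqrt{\frac{\log(1/\delta)}{N}} \le \frac{\sigma\Delta}{2}.
\end{equation}
The left-hand side is odd in $v$, so the same bound holds for its absolute value. Thus the objective in \eqref{eq:meanest} is at most $\sigma\Delta/2$ at $\mu$, and hence also at $\widehat\mu$. By the triangle inequality, $\|\widehat\mu - \mu\| = \sup_{v \in S^{d-1}} \langle \widehat\mu - \mu, v\rangle \le \sigma\Delta$.
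\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
We first check that $\kappa \ge 1/4$. Among the $n$ values averaged in $T(|g|)$, the fraction exceeding $t$ is at least $1 - \#\{i: |g_i| \le t\}/n$. Since $\Pr(|g_i| \le t) \le t$ and $N \le 2n$, integration over $t$ gives $\kappa \ge \int_0^{1/2}(1 - 2t)\,dt = 1/4$.

By Lemma \ref{lem:shift}, the functions $F_+(x) = T_+(|x|)$ and $F_-(x) = -T_-(|x|)$ are positively homogeneous and $\sqrt{2/N}$-Lipschitz, and
\[
\pm T(|Xv|) \le F_\pm(Zv), \qquad \E F_\pm(g) \le \pm\kappa + 12\eps.
\]
Apply Proposition \ref{prop:uniform} to each of them with $\delta/2$ in place of $\delta$, and use $\log 2 \le \mathbf r(\Sigma)$. As in \eqref{eq:main}, with probability at least $1-\delta$,
\[
\sup_{v \in S^{d-1}} \Bigl|T(|Xv|) - \kappa\sqrt{v^\top\Sigma v}\Bigr| \le 12\eps\sigma + \frac{3}{\sqrt2}\sqrt{\frac{\tr(\Sigma)}{N}} + 2\sigma\sqrt{\frac{\log(2/\delta)}{N}} \le \sigma\Delta.
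\]
For $M \ge \|\Sigma\|$, the matrix $\Sigma$ is feasible in \eqref{eq:covest}. On the same event we therefore have
\[
\sup_{v \in S^{d-1}} \Bigl|\sqrt{v^\top\widehat\Sigma_M v} - \sqrt{v^\top\Sigma v}\Bigr| \le \frac{2\sigma\Delta}{\kappa} \le 8\sigma\Delta.
\]
In particular, $\|\widehat\Sigma_M\|^{1/2} \le \min\{\sqrt M,\ \sigma(1 + 8\Delta)\}$. Factoring the difference of squares gives $\|\widehat\Sigma_M - \Sigma\| \le 8\sigma\Delta\,(\sigma + \|\widehat\Sigma_M\|^{1/2})$, which is the claim.
\end{proof}

\paragraph{Optimality of the rates.} The matching lower bounds are known, and \cite{MZ25} quotes them from \cite{CGR18, LM19} for the mean and from \cite{CGR18, AZ22} for the covariance. We do not revisit the covariance case. To complete Theorem \ref{thm:mean}, we give the standard Bayesian and coupling arguments for the mean (for the latter, see also \cite[Theorem 5.1]{Ham26}).

Fix $\Sigma$, $N$, $\eps$, $\delta < 1/12$ and any estimator $\widetilde\mu$. We show that, for some $\mu$ and some adversary, with probability greater than $\delta$,
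\begin{equation}
\label{eq:lower}
\|\widetilde\mu - \mu\| \ge \frac\sigma2 \max\left\{\sqrt{\frac{\mathbf r(\Sigma)}{N}},\ \sqrt{\frac{\log(1/\delta)}{N}},\ \eps\right\}.
\end{equation}
The right-hand side is at least $\sigma\Delta/66$. It suffices to treat each of the three terms separately. Let $e$ be a unit top eigenvector of $\Sigma$.

For the first two terms, use no contamination and draw $\mu$ from $\mathcal N(0, \Sigma/N)$. Given the data, $\mu$ is distributed as a translate of $Q \sim \mathcal N(0, \Sigma/(2N))$. Anderson's inequality \cite{And55} states that $\Pr(\|Q - a\| \ge t) \ge \Pr(\|Q\| \ge t)$ for every vector $a$. Hence $\Pr(\|\widetilde\mu - \mu\| \ge t) \ge \Pr(\|Q\| \ge t)$ on average over $\mu$, and so for some fixed $\mu$. Since $\E\|Q\|^4 \le 3(\E\|Q\|^2)^2$, the Paley--Zygmund inequality gives
\[
\Pr\left(\|Q\|^2 \ge \frac{\tr(\Sigma)}{4N}\right) \ge \frac1{12} > \delta.
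\]
Next, integrating $e^{-(t+s)^2/2} \ge e^{-t^2 - s^2}$ over $s \ge 0$ gives $\Pr(|\xi| \ge t) \ge e^{-t^2}/\sqrt2$. With $t^2 = \log(1/\delta)/2$, this yields
\[
\Pr\left(|\langle Q, e\rangle| \ge \frac\sigma2\sqrt{\frac{\log(1/\delta)}{N}}\right) \ge \sqrt{\delta/2} > \delta.
\]

For the third term, let $\eps > 0$. The total variation distance between $\mathcal N(0, \Sigma)$ and $\mathcal N(\eps\sigma e, \Sigma)$ is at most $\eps/\sqrt{2\pi} \le \eps/2$. Couple samples from these laws optimally, one observation at a time. By Markov's inequality, they differ in at most $\eps N$ places with probability at least $1/2$. On this event, the adversary turns the second sample into the first, and the common value of $\widetilde\mu$ is at distance at least $\eps\sigma/2$ from one of the two means. Under one of the two models, this error has probability at least $1/4 > \delta$. This proves \eqref{eq:lower}. \qed

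\section{Concluding remarks}

The proof of the upper bound for the mean works for any norm $\|\cdot\|_\circ$ on $\R^d$. Replace $S^{d-1}$ by the unit ball $B$ of the dual norm, both in \eqref{eq:meanest} and in Proposition \ref{prop:uniform}, and put $\sigma_B = \sup_{v \in B}\sqrt{v^\top\Sigma v}$. The same lines give, with probability at least $1-\delta$,
\[
\|\widehat\mu - \mu\|_\circ \le \sqrt{\frac2N}\left(2\,\E\|\Sigma^{1/2}h\|_\circ + \sigma_B\right) + 4\sigma_B\sqrt{\frac{\log(1/\delta)}{N}} + 24\,\eps\,\sigma_B.
\]

Our argument relies on Gaussianity, so it does not cover the extension to other symmetric distributions outlined at the end of \cite{MZ25}. We have not optimized the constants or the threshold $1/8$. Finally, our estimators, like those of \cite{MZ25}, involve a supremum over all directions, and we make no claim that they can be computed efficiently.

\end{document}
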